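\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\def\rr{\mathbb{R}}
\def\cc{\mathbb{C}}
\def\nn{\mathbb{N}}
\def\zz{\mathbb{Z}}
\def\one{\mathbf{1}}
\def\e{\mathrm{e}}
\def\i{\mathrm{i}}
\def\d{\mathrm{d}}
\def\G{\Gamma}
\def\ch{\mathfrak{h}}
\def\hc{\mathfrak{h}_{\rm c}}
\def\cd{\mathfrak{d}}
\def\fM{\mathfrak{M}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\Hpp{\mathcal{H}_{\rm pp}(H)}
\def\x{\langle x\rangle}
\def\Tr{\operatorname{Tr}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}

\begin{document}
\title{A short proof of asymptotic completeness for\\
space-cutoff $P(\varphi)_2$ models with variable metric}
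\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hamiltonians
\[
H=\d\G(\omega)+\int_\rr g(x):\!P(x,\varphi(x))\!:\d x,
\qquad \omega=(Da(x)D+c(x))^{1/2},
\]
for which G\'erard and Panati proved asymptotic completeness, and give a short
proof of their theorem. It uses no higher order estimates, no Mourre estimate
and no propagation observables. Their conditions on the eigenfunctions and
generalized eigenfunctions of $\omega$ turn out to be unnecessary.

The Cook estimate which produces the asymptotic fields also shows that, in an
asymptotic vacuum, a boson can escape only with energy equal to the mass at
infinity $m$. Such bosons do not contribute to $\e^{-2\pi\i H/m}$. It follows
that the spectral measure of this unitary operator in an asymptotic vacuum is
that of an invariant density matrix, and is therefore pure point.
\end{abstract}

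\section{Introduction}

\subsection{Asymptotic completeness for $P(\varphi)_2$ models}

The scattering theory of a space-cutoff $P(\varphi)_2$ Hamiltonian $H$ is
formulated in terms of {\em asymptotic fields}, which for this model go back to
H{\o}egh-Krohn \cite{HK}. In a massive theory they generate the whole Hilbert
space from the {\em asymptotic vacua}, the vectors killed by all asymptotic
annihilation operators. Every bound state is an asymptotic vacuum. The converse
is called {\em asymptotic completeness}, and it is the hard part of the theory.

For constant coefficients it was proved by Derezi\'nski and G\'erard \cite{DG2},
with the method they had developed in \cite{DG1}. For a variable metric it is
the main result of G\'erard and Panati \cite[Thm.~4.5]{GP1}, who deduce it from
the abstract theory of their companion paper \cite{GP2}. Charged fields are
treated in \cite{G2}. The proof in \cite{GP1,GP2}, which is the only one we know
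of, goes through Rosen's higher order estimates \cite{Ro}, a Mourre estimate for
$H$, a series of propagation estimates and a geometric description of the vacua.
To obtain the higher order estimates, \cite{GP1} imposes weighted bounds on the
eigenfunctions and generalized eigenfunctions of $\omega$, with matching
conditions on the interaction. These are called {\it (BM1)--(BM3)} there.

We prove the same theorem without any of these steps and without
{\it (BM1)--(BM3)}. The argument has three parts.

First, by hypercontractivity, vectors of bounded energy belong to $L^4$ in the
$Q$-space representation. This is all we need to know about the domain of $H$.

Second, let $u$ be an asymptotic vacuum of bounded energy, $u_t=\e^{-\i tH}u$,
and let $f_r=\e^{-\i r\omega}f$ be a wave packet. Cook's estimate bounds
$\|a(f_r)u_t\|$ if one integrates towards the future for $r>0$, and back to time
$0$ for $r<0$. The bound is square integrable in $r$. Hence the bosons of $u_t$
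stay localized for all $t\geq0$, except perhaps those with energy close to the
mass at infinity $m$.

Third, the slow bosons need not be controlled. The number operator $N$ has
integer spectrum, so $\e^{-\i tmN}=\one$ at $t=2\pi/m$, and escaping bosons of
energy $m$ are invisible to $U=\e^{-2\pi\i H/m}$. Discarding them and averaging
over time, we obtain a density matrix $\rho$ with
\[
U\rho U^*=\rho,\qquad (u|U^ku)=\Tr(\rho U^k),\quad k\in\zz .
\]
An invariant density matrix is a mixture of eigenvectors. So the spectral
measure of $u$ is pure point, which is asymptotic completeness.

Several ingredients are borrowed. The construction of $H$ and the smoothing
property of $\e^{-tH}$ are classical \cite{Se,SHK,Si1}, and the comparison with
constant coefficients in Lemma \ref{kernel} is the one used in \cite{GP1}. The
construction of the asymptotic fields and the proof of their Fock property
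follow the pattern of \cite{HK,DG2}. Treating outgoing and incoming states in
opposite time directions is the idea of Enss \cite{E}, and characterizing bound
states by localization goes back to Ruelle \cite{Ru}. The parameter $r$ is the
variable of a translation representation \cite{LP}; it serves as a boson position
in \cite{G1,GK}. That a bound on the particle number makes a state normal is an
idea of \cite{DDR,Ch}. The appendix adapts arguments of Weidmann and Simon, see
\cite{Si2}. What we believe to be new is the proof in Sect.~\ref{sec-ac} that
vacua are bound states.

\subsection{Content of the paper}

Sect.~\ref{sec-prep} states the classical theorems of Stone--von Neumann, Nelson
and Segal and derives two lemmas. Apart from textbook analysis, these theorems
are the only results used without proof. The model is constructed in
Sect.~\ref{sec-model} and the theorem is stated in Sect.~\ref{sec-main}.
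Sect.~\ref{sec-fields} deals with the asymptotic fields and Sect.~\ref{sec-ac}
with their vacua. Appendix \ref{app} proves the required facts about $\omega$ by
ordinary differential equation methods.

The paper \cite{GP1} also contains an HVZ theorem, a Mourre estimate and a
discussion of massless and higher dimensional models. We neither use nor reprove
those results.

\section{Preparations}\label{sec-prep}

This section fixes the notation and provides the two estimates which replace the
higher order estimates.

\subsection{Fock spaces}

Let $\ch=L^2(\rr)$, with scalar product antilinear on the left, and let
$\cH=\G(\ch)$ be the bosonic Fock space, with vacuum $\Omega$ and number operator
$N$. The symbols $\G(\cdot)$, $\d\G(\cdot)$, $a(f)$, $a^*(f)$ have their usual
meaning, $\phi(f)=2^{-1/2}(a^*(f)+a(f))$ and $W(f)=\e^{\i\phi(f)}$. The Weyl
relations
\[
W(f)W(f')=\e^{-\frac\i2\Im(f|f')}W(f+f')
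\]
and the bound $\|\phi(f)u\|\leq\sqrt2\|f\|\|(N+1)^{1/2}u\|$ give
\begin{equation}\label{weylcont}
\|(W(f)-W(f'))u\|\leq C(1+\|f\|)\|f-f'\|\,\|(N+1)^{1/2}u\|.
\end{equation}

A {\em regular CCR representation} is a family of unitaries which satisfies the
Weyl relations and is strongly continuous along each line $\rr f$. By the {\em
Stone--von Neumann theorem}, a regular CCR representation over a finite
dimensional Hilbert space $\mathfrak f$ is unitarily equivalent to
$\one\otimes W(\cdot)$ on $\mathcal L\otimes\G(\mathfrak f)$, for some Hilbert
space $\mathcal L$.

\subsection{$Q$-space and hypercontractivity}

We identify $\cH$ with $L^2(Q,\d\mu)$, where $\mu$ is a probability measure,
$\Omega=1$, and the $\phi(f)$ with $f$ real act by multiplication. Polynomials in
these fields are dense, and $a(f)$ acts on them as a derivation. When a function
$V$ on $Q$ is viewed as a vector and not as an operator, we write $V\Omega$.

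Let $\omega\geq m_0>0$ be a selfadjoint operator on $\ch$ commuting with complex
conjugation, and $H_0=\d\G(\omega)$. Parts {\it i)} and {\it ii)} below are due
to Nelson \cite[Thms.~I.17, I.22]{Si1}, and part {\it iii)} to Segal
\cite{Se,SHK}.

\begin{theorem}\label{classical}
i) $\e^{-tH_0}$ is positivity preserving. It is a contraction from $L^p$ to $L^q$
if $1<p\leq q<\infty$ and $\e^{-2tm_0}\leq(p-1)/(q-1)$.

ii) If $u$ has at most $k$ particles, then $\|u\|_q\leq(q-1)^{k/2}\|u\|_2$ for
$2\leq q<\infty$.

iii) Let $V\in L^4(Q)$ be real, with $\e^{-tV}\in L^1(Q)$ for all $t>0$. Then
$H_0+V$ is essentially selfadjoint on $\cD(H_0)\cap\cD(V)$, and its closure $H$
is bounded below. Moreover $\e^{-t(H_0+V\one_{\{|V|\leq j\}})}\to\e^{-tH}$
strongly as $j\to\infty$.
\end{theorem}

For $H$ as in {\it iii)} we set $\cH_E=\one_{]-\infty,E]}(H)\cH$ and
$\cD=\bigcup_E\cH_E$. The space $\cD$ is dense in $\cH$.

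\begin{lemma}\label{L4}
One has $\cH_E\subset L^4(Q)\cap\cD(H_0)$, and
\[
\|u\|_4+\|H_0u\|+\|Nu\|\leq C_E\|u\|,\qquad u\in\cH_E .
\]
\end{lemma}

\begin{proof}
Let $u$ and $Y$ be bounded functions, $Y$ real, and $S=\e^{-tH_0/k}$. Since $S$
preserves positivity, it satisfies H\"older's inequality
$S(F^{1/3}G^{2/3})\leq(SF)^{1/3}(SG)^{2/3}$ for $F,G\geq0$. Iterating, we get
\[
|(S\e^{-tY/k})^ku|\leq\big((S\e^{-3tY/k})^k1\big)^{1/3}
\big(S^k|u|^{3/2}\big)^{2/3}.
\]
Let $k\to\infty$ using Trotter's formula. Then take $Y=V\one_{\{|V|\leq j\}}$ and
let $j\to\infty$. If $H'$ is the closure of $H_0+3V$, this gives
\[
|\e^{-tH}u|\leq(\e^{-tH'}1)^{1/3}(\e^{-tH_0}|u|^{3/2})^{2/3}\quad\text{a.e.}
\]
Fix $t$ so large that $\e^{-tH_0}$ is a contraction from $L^{4/3}$ to $L^8$. Then
\[
\|\e^{-tH}u\|_4\leq\|\e^{-tH'}1\|_2^{1/3}\,
\big\|\e^{-tH_0}|u|^{3/2}\big\|_8^{2/3}\leq C\|u\|_2,
\]
and this extends to all $u\in\cH$ by density. As $\e^{tH}$ is bounded on $\cH_E$,
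we obtain $\|u\|_4+\|Vu\|\leq C_E\|u\|$ for $u\in\cH_E$.

The finite particle vectors $v\in\cD(H_0)$ form a core for $H_0$ and lie in
$L^4\subset\cD(V)$. They satisfy $(H_0v|u)=(v|Hu-Vu)$. Hence $u\in\cD(H_0)$ and
$H_0u=Hu-Vu$. Finally $m_0\|Nu\|\leq\|H_0u\|$.
\end{proof}

\begin{lemma}\label{comm}
Let $V$ be a real function such that $V\Omega$ has at most $2n$ particles. If
$f\in\ch$ and $u\in L^4(Q)$, then $W(f)u\in\cD(V)$ and
\[
\|[V,W(f)]u\|\leq C_n(1+\|f\|)^{2n}\|a(f)V\Omega\|\,\|u\|_4 .
\]
\end{lemma}

\begin{proof}
Let $\partial=-\sqrt2\,a(\Im f)$, acting on functions on $Q$. For real $v$ we
have $W(f)^*\phi(v)W(f)=\phi(v)-(\Im f|v)=\phi(v)+\partial\phi(v)$. If $V$ is a
polynomial in finitely many fields, Taylor's formula therefore gives
\[
W(f)^*VW(f)=V+V_f,\qquad V_f:=\sum_{k=1}^{2n}\frac{\partial^kV}{k!}.
\]
This identity of selfadjoint operators extends to the general case by
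approximation, since $V\mapsto V_f$ is $L^2$-continuous and $L^2$-convergence of
real functions implies strong resolvent convergence.

The functions $a(\Re f)V\Omega$ and $a(\Im f)V\Omega$ are real, so
$\|a(\Im f)V\Omega\|\leq\|a(f)V\Omega\|$. With Thm.~\ref{classical} {\it ii)}
this yields $\|V_f\|_4\leq C_n(1+\|f\|)^{2n}\|a(f)V\Omega\|$. Hence
$u\in\cD(V+V_f)$ and $[V,W(f)]u=W(f)V_fu$ has the stated bound.
\end{proof}

\section{The model}\label{sec-model}

Here we state the hypotheses and check that Thm.~\ref{classical} applies.

\subsection{Hypotheses}

Let $D=-\i\partial_x$, $\x=(1+x^2)^{1/2}$ and
\[
h=Da(x)D+c(x),\qquad \omega=h^{1/2},\qquad
P(x,\lambda)=\sum_{p=0}^{2n}a_p(x)\lambda^p,
\]
with real coefficients. We assume:
\begin{itemize}
\item[\it(H1)] $a,c$ are smooth and strictly positive. For some $m,\delta>0$ and
all $k\geq0$, the functions $\partial_x^k(a-1)$ and $\partial_x^k(c-m^2)$ are
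$O(\x^{-\delta-k})$.
\item[\it(H2)] $a_{2n}$ is a positive constant, $0\leq g\in L^1(\rr)$, and
$g|a_p|^{2n/(2n-p)}\in L^1(\rr)$ for $0\leq p<2n$.
\item[\it(H3)] For some $s>1$, $\x^sga_p\in L^2(\rr)$ for $0\leq p\leq2n$.
\end{itemize}
These are the hypotheses of \cite[Thm.~4.5]{GP1} with {\it (BM1)--(BM3)} deleted;
our $m$ is called $m_\infty$ there. By {\it (H1)}, $h$ is selfadjoint on
$H^2(\rr)$ and $\omega\geq m_0$ for some $m_0>0$. By {\it (H3)},
$ga_p\in L^1\cap L^2$.

Let $\omega_\infty=(D^2+m^2)^{1/2}$ and $\chi_\kappa=\chi(\omega_\infty/\kappa)$,
where $\chi\in C_0^\infty(\rr)$ is real and equals $1$ near $0$, and
$\kappa\geq2$. For $b\in L^1\cap L^2$ set
\[
\varphi_\kappa(x)=\sqrt2\,\phi(\omega^{-1/2}\chi_\kappa\delta_x),\qquad
V_{p,\kappa}(b)=\int b(x):\!\varphi_\kappa(x)^p\!:\d x .
\]
The interaction $V$ is the $L^2(Q)$-limit of $V_\kappa=\sum_pV_{p,\kappa}(ga_p)$
as $\kappa\to\infty$. The term $p=0$ is a constant.

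\subsection{Construction of the Hamiltonian}

\begin{lemma}\label{kernel}
Let $1\leq p\leq2n$ and $b\in L^1\cap L^2$.

i) $V_{p,\kappa}(b)$ has a limit $V_p(b)$ in $L^2(Q)$, and
\[
\|V_p(b)\|_2\leq C\|b\|_2,\qquad
\|V_p(b)-V_{p,\kappa}(b)\|_2\leq C\kappa^{-1/(2p)}\|b\|_2 .
\]

ii) For $f\in\cD(\omega)$,
\[
\|a(f)V_p(b)\Omega\|\leq C(\|b\|_1+\|b\|_2)
\sup_{x\in\operatorname{supp}b}|(\omega^{-1/2}f)(x)| .
\]
\end{lemma}

\begin{proof}
Since $\omega_\infty^2\leq Ch$ and the square root is operator monotone,
$B=\omega^{-1/2}\omega_\infty^{1/2}$ is bounded. Up to a constant factor,
$V_{p,\kappa}(b)\Omega=B^{\otimes p}w_\kappa$, where $w_\kappa$ has Fourier
transform
\[
\hat b(k_1+\dots+k_p)\prod_{j=1}^p\omega_\infty(k_j)^{-1/2}\chi_\kappa(k_j).
\]
Let $p'=p/(p-1)\in\,]1,\infty]$. Young's convolution inequality gives
\[
\int|\hat b(k_1+\dots+k_p)|^2\prod_j|F_j(k_j)|\,\d k
\leq\|b\|_2^2\prod_j\|F_j\|_{p'}.
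\]
Now $\omega_\infty(k)^{-1}\in L^{p'}$ and
$\|\omega_\infty(k)^{-1}(1-\chi_\kappa(k))^2\|_{p'}=O(\kappa^{-1/p})$. Removing
the cutoffs one at a time, we get {\it i)}.

For {\it ii)}, let $F=\omega^{-1/2}f\in H^1(\rr)$. Then
$a(f)V_{p,\kappa}(b)\Omega=pV_{p-1,\kappa}(b\,\overline{\chi_\kappa F})\Omega$.
The norm of this vector is at most $C\|b\chi_\kappa F\|_2$ if $p\geq2$, by
{\it i)}, and at most $\|b\chi_\kappa F\|_1$ if $p=1$. It remains to note that
$\chi_\kappa F\to F$ in $H^1(\rr)$, hence uniformly.
\end{proof}

\begin{proposition}
$V\in L^4(Q)$, and $\e^{-tV}\in L^1(Q)$ for all $t>0$.
\end{proposition}

\begin{proof}
This is Nelson's argument. By Lemma \ref{kernel} and Thm.~\ref{classical}
{\it ii)}, $V\in L^4$ and $\|V-V_\kappa\|_q\leq Cq^n\kappa^{-1/(4n)}$ for
$q\geq2$. The variance $\beta$ of $\varphi_\kappa(x)$ is $O(\ln\kappa)$ uniformly
in $x$, because $B$ is bounded. Apart from $a_{2n}\varphi_\kappa^{2n}$, the terms
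of $:\!P(x,\varphi_\kappa(x))\!:$ are multiples of
$a_p\beta^j\varphi_\kappa^{p-2j}$ with $p-2j<2n$. By the arithmetic-geometric
mean inequality, each is bounded in modulus by
\[
\epsilon\varphi_\kappa^{2n}
+C_\epsilon\Big(\beta^n+\sum_{p<2n}|a_p|^{2n/(2n-p)}\Big).
\]
So {\it (H2)} gives $V_\kappa\geq-C(\ln\kappa)^n$. With $q=\kappa^{1/(8n^2)}$ and
$\kappa$ large,
\[
\mu\{V\leq-C(\ln\kappa)^n-1\}\leq\|V-V_\kappa\|_q^q
\leq\exp(-\kappa^{1/(8n^2)}),
\]
which implies $\e^{-tV}\in L^1$.
\end{proof}

From now on $H$ is the closure of $\d\G(\omega)+V$. Lemmas \ref{L4} and
\ref{comm} apply to it.

\section{Scattering theory of $P(\varphi)_2$ Hamiltonians}\label{sec-main}

We can now state the theorem. Let $\hc$ be the continuous spectral subspace of
$\omega$, and $\Hpp$ the closed span of the eigenvectors of $H$. For $f\in\ch$
and $u\in\cH$ we write
\[
f_t=\e^{-\i t\omega}f,\qquad u_t=\e^{-\i tH}u,\qquad
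W^t(f)=\e^{\i tH}W(f_t)\e^{-\i tH}.
\]

\begin{theorem}[Asymptotic completeness]\label{main}
Assume (H1), (H2), (H3).
\begin{enumerate}
\item For every $f\in\hc$, $W^t(f)$ has strong limits $W^\pm(f)$ as
$t\to\pm\infty$. They form two regular CCR representations over $\hc$.
\item There are unitary operators $\Omega^\pm:\Hpp\otimes\G(\hc)\to\cH$ with
\begin{align*}
W^\pm(f)&=\Omega^\pm(\one\otimes W(f))\Omega^{\pm*},\qquad f\in\hc,\\
H&=\Omega^\pm\big(H_{|\Hpp}\otimes\one
+\one\otimes\d\G(\omega_{|\hc})\big)\Omega^{\pm*}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the sign $+$. Part 1 is Prop.~\ref{exist}. Prop.~\ref{fock} gives part 2
with a space $\cK\supset\Hpp$ in place of $\Hpp$, and Prop.~\ref{vacua} shows
that $\cK=\Hpp$.

Complex conjugation $\cC$ on $L^2(Q)$ commutes with $H$, and
$W^{-t}(f)=\cC W^t(-\bar f)\cC$. So the sign $-$ follows, with
$\Omega^-=\cC\Omega^+(\cC\otimes\cC)$.
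\end{proof}

\section{Asymptotic fields}\label{sec-fields}

In this section we apply Cook's method and keep track of the rate of
convergence, which is needed in Sect.~\ref{sec-ac}.

\subsection{Wave packets}

\begin{definition}
A {\em wave packet} is a vector $f\in\hc\cap\cD(\omega)$ such that
\begin{align}
\int_\rr|(f_r|v)|^2\d r&\leq C\|v\|^2,&& v\in\ch,\label{W1}\\
|(\omega^{-1/2}f_r)(x)|&\leq C_k\x^k\langle r\rangle^{-k},
&& x,r\in\rr,\ k\in\nn.\label{W2}
\end{align}
\end{definition}

The wave packets form a vector space $\cd$, invariant under $\e^{-\i t\omega}$.
For $f\in\cd$ and a Borel set $X\subset\rr$, the weak integral
$S_f(X)=\int_X|f_r)(f_r|\,\d r$ is a bounded positive operator by (\ref{W1}). It
is trace class if $X$ is bounded. For $u\in\cD(N)$,
\begin{equation}\label{count}
\int_X\|a(f_r)u\|^2\d r=(u|\d\G(S_f(X))u)\leq C(u|Nu).
\end{equation}
The next proposition, proved in Appendix \ref{app}, contains all the spectral
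theory of $\omega$ that we use.

\begin{proposition}\label{packets}
i) The projections $\one_{[0,m-\epsilon]}(\omega)$, $\epsilon>0$, and
$\one_{\{m\}}(\omega)$ have finite rank.

ii) For each compact interval $I\subset\,]m,\infty[$ there are $f^1,f^2\in\cd$
with $\one_I(\omega)\leq S_{f^1}(\rr)+S_{f^2}(\rr)$.

iii) $\cd$ is dense in $\hc$.
\end{proposition}

We fix $\sigma$ with $1<\sigma<s$, and set $G_f(r)=\|a(f_r)V\Omega\|$. This is a
bounded function of $r$.

\begin{lemma}\label{decay}
If $f\in\cd$, then $\int_{|r|\geq R}G_f(r)\d r\leq CR^{1/2-\sigma}$ for $R\geq1$.
\end{lemma}

\begin{proof}
Let $L=R^{\sigma/s}$. Up to an additive constant, $V=V'+V''$ with
\[
V'=\sum_{p\geq1}V_p(\one_{\{|x|\leq L\}}ga_p),\qquad
V''=\sum_{p\geq1}V_p(\one_{\{|x|>L\}}ga_p).
\]
For $|r|\geq R$, Lemma \ref{kernel} {\it ii)} and (\ref{W2}) give
$\|a(f_r)V'\Omega\|\leq C_k(L/R)^k$ for all $k$, which decays faster than any
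power of $R$. By (\ref{count}), Lemma \ref{kernel} {\it i)} and {\it (H3)},
\[
\int_\rr\|a(f_r)V''\Omega\|^2\d r\leq C\|V''\Omega\|^2\leq CL^{-2s}=CR^{-2\sigma}.
\]
By Cauchy--Schwarz, $\int_{R\leq|r|\leq2R}G_f\leq CR^{1/2-\sigma}$. Now sum over
$R,2R,4R,\dots$
\end{proof}

\subsection{Existence of the asymptotic fields}

\begin{proposition}\label{exist}
i) For $f\in\hc$ the strong limit $W^+(f)$ exists. The map $f\mapsto W^+(f)$ is a
strongly continuous CCR representation, and
\begin{equation}\label{cov}
\e^{-\i tH}W^+(f)\e^{\i tH}=W^+(f_t).
\end{equation}

ii) Let $\phi^+(f)$ be the generator of $\epsilon\mapsto W^+(\epsilon f)$, and
\[
a^t(f)=\e^{\i tH}a(f_t)\e^{-\i tH},\qquad
a^{\infty}(f)=a^+(f)=2^{-1/2}(\phi^+(f)+\i\phi^+(\i f)).
\]
These operators are defined on $\cD$. For $f\in\cd$, $u\in\cH_E$ and
$-\infty<t_1<t_2\leq\infty$,
\begin{equation}\label{cook}
\|a^{t_2}(f)u-a^{t_1}(f)u\|\leq C_E\|u\|\int_{t_1}^{t_2}G_f(r)\d r .
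\end{equation}
\end{proposition}

\begin{proof}
Let $u\in\cH_E$ and $v\in\cD$. By Lemma \ref{L4}, $t\mapsto\e^{\i tH_0}u_t$ is
$C^1$, with derivative $-\i\e^{\i tH_0}Vu_t$, and likewise for $v$. Therefore
\[
\frac{\d}{\d t}(v|W^t(f)u)
=\frac{\d}{\d t}(\e^{\i tH_0}v_t|W(f)\e^{\i tH_0}u_t)
=\i(v_t|[V,W(f_t)]u_t).
\]
Lemmas \ref{L4} and \ref{comm} now give
\begin{equation}\label{cookW}
\|W^{t_2}(f)u-W^{t_1}(f)u\|
\leq C_E(1+\|f\|)^{2n}\|u\|\int_{t_1}^{t_2}G_f(r)\d r .
\end{equation}
By Lemma \ref{decay}, $W^t(f)u$ converges if $f\in\cd$. By (\ref{weylcont}) and
Lemma \ref{L4}, the maps $f\mapsto W^t(f)u$ are locally Lipschitz, uniformly in
$t$. So the limit exists for all $f\in\hc$ and is locally Lipschitz in $f$. As
$\cD$ is dense, $W^+(f)$ exists and is strongly continuous in $f$. The Weyl
relations pass to strong limits and imply unitarity, and (\ref{cov}) follows by
shifting the time variable.

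The Lipschitz bound also shows that $u\in\cD(\phi^+(f))$. To get (\ref{cook}),
apply (\ref{cookW}) to $\epsilon f$ and to $\i\epsilon f$, divide by $\epsilon$
and let $\epsilon\to0$.
\end{proof}

\subsection{Wave operators}

The space of {\em asymptotic vacua} is $\cK=\bigcap_{f\in\hc}\ker a^+(f)$. It is
closed, and invariant under $\e^{-\i tH}$ by (\ref{cov}).

\begin{proposition}\label{fock}
The formula $\Omega^+(u\otimes W(f)\Omega)=W^+(f)u$ defines a unitary operator
$\Omega^+:\cK\otimes\G(\hc)\to\cH$. It intertwines $\one\otimes W(f)$ with
$W^+(f)$, and $H_{|\cK}\otimes\one+\one\otimes\d\G(\omega_{|\hc})$ with $H$.
Moreover $\Hpp\subset\cK$.
\end{proposition}

\begin{proof}
Choose an orthonormal basis $(f^i)$ of $\hc$ inside $\cd$. Let $P_i$ be the
projection onto $\ker a^+(f^i)$ and $\cK_0=\bigcap_i\operatorname{Ran}P_i$. Apply
the Stone--von Neumann theorem to the span of $f^1,\dots,f^k$, for each $k$. It
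shows that $P_i$ commutes with $P_j$ and $W^+(zf^j)$ for $j\neq i$, $z\in\cc$,
that $\|(\one-P_i)u\|\leq\|a^+(f^i)u\|$, and that
\[
(v|W^+(f)u)=(v|u)(\Omega|W(f)\Omega),\qquad u,v\in\cK_0 .
\]
The last identity holds first for $f$ in the span of the $f^i$, then for
$f\in\hc$ by continuity. By the Weyl relations, $\Omega^+$ is thus a well defined
isometry on $\cK_0\otimes\G(\hc)$ which intertwines the Weyl operators.

The range of $\prod_{i>k}P_i$ carries a regular CCR representation over the span
of $f^1,\dots,f^k$, with space of vacua $\cK_0$. By Stone--von Neumann again, it
is contained in $\operatorname{Ran}\Omega^+$. For $u\in\cD$, (\ref{cook}) gives
\[
\sum_{i\leq k}\|a^+(f^i)u\|^2=\lim_{t\to\infty}\sum_{i\leq k}\|a(f^i_t)u_t\|^2
\leq\sup_t(u_t|Nu_t)<\infty .
\]
Hence $\|u-\prod_{i>k}P_iu\|^2\leq\sum_{i>k}\|a^+(f^i)u\|^2\to0$, and $\Omega^+$
is onto. The vacua of $\one\otimes W(\cdot)$ are the vectors $u\otimes\Omega$, so
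$\cK_0=\cK$. The statement about $H$ follows from (\ref{cov}).

If $u$ is an eigenvector of $H$, then $\|a^+(f^i)u\|=\lim_t\|a(f^i_t)u\|$. This
limit vanishes by (\ref{count}), so $u\in\cK_0$.
\end{proof}

\section{Asymptotic vacua are bound states}\label{sec-ac}

The following proposition completes the proof of Thm.~\ref{main}.

\begin{proposition}\label{vacua}
$\cK\subset\Hpp$.
\end{proposition}

Since $\cK$ reduces $H$, it suffices to consider a unit vector
$u\in\cK\cap\cH_E$, which we fix for the whole section. All the $u_t$ lie in
$\cK\cap\cH_E$, so $(u_t|Nu_t)$ and $(u_t|H_0u_t)$ are bounded by Lemma \ref{L4}.

\subsection{Localization of the bosons}

\begin{lemma}\label{enss}
For $f\in\cd$,
\[
\lim_{R\to\infty}\ \sup_{t\geq0}\int_{|r|\geq R}\|a(f_r)u_t\|^2\d r=0 .
\]
\end{lemma}

\begin{proof}
The vector $v=u_{t-r}$ satisfies
\[
\|a^r(f)v\|=\|a(f_r)u_t\|,\qquad \|a^{r-t}(f)v\|=\|a(f_{r-t})u\|,
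\qquad a^\infty(f)v=0 .
\]
Apply (\ref{cook}) to $v$, between $r$ and $\infty$ if $r\geq1$, and between
$r-t$ and $r$ if $r\leq-1$. By Lemma \ref{decay},
\[
\|a(f_r)u_t\|\leq C|r|^{1/2-\sigma}+\one_{\{r<0\}}\|a(f_{r-t})u\|,
\qquad |r|\geq1,\ t\geq0 .
\]
The integral in the lemma is therefore at most
\[
CR^{2-2\sigma}+2\int_{-\infty}^{-R}\|a(f_r)u\|^2\d r .
\]
This tends to $0$ because $\sigma>1$ and by (\ref{count}).
\end{proof}

\subsection{The time averaged state}

Let $U=\e^{-2\pi\i H/m}$. Let $\operatorname{Lim}$ be a Banach limit, that is, a
positive, normalized, shift invariant linear functional on $\ell^\infty(\nn)$.
For $A\in B(\cH)$ and $b\in B(\ch)$ set
\[
\eta(A)=\operatorname{Lim}_j(U^ju|AU^ju),\qquad
\nu(b)=\operatorname{Lim}_j(U^ju|\d\G(b)U^ju).
\]
These are bounded positive functionals, and
\begin{equation}\label{eta}
\eta(U^*AU)=\eta(A),\qquad \eta(U^k)=(u|U^ku).
\end{equation}
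We discard the slow bosons by means of the projections
\[
p_l=\one-\one_{]0,1/l[}(|\omega-m|),\qquad l\geq1 .
\]
They commute with $\omega$ and with complex conjugation, and they increase
strongly to $\one$.

\begin{lemma}\label{onebody}
There is a trace class operator $\gamma\geq0$ on $\ch$ such that
$\nu(b)=\Tr(\gamma b)$ whenever $0\leq b\leq p_l$ for some $l$.
\end{lemma}

\begin{proof}
On compact operators $\nu$ is given by a trace class operator $\gamma\geq0$. Set
$\nu'(b)=\nu(b)-\Tr(\gamma b)$. If $b\geq0$ and $q$ is a finite rank projection,
then $\nu(b)\geq\nu(b^{1/2}qb^{1/2})=\Tr(\gamma b^{1/2}qb^{1/2})$. Letting
$q\uparrow\one$, we see that $0\leq\nu'\leq\nu$. So it suffices to prove that
$\nu'(p_l)=0$.

Since $\nu'$ vanishes on compact operators, we have for $f\in\cd$
\[
\nu'(S_f(\rr))=\nu'\big(S_f(\{|r|\geq R\})\big)\leq\nu\big(S_f(\{|r|\geq R\})\big).
\]
The right side tends to $0$ as $R\to\infty$, by (\ref{count}) and Lemma
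\ref{enss}. By Prop.~\ref{packets} {\it ii)}, $\nu'(\one_I(\omega))=0$ for all
compact intervals $I\subset\,]m,\infty[$. With Prop.~\ref{packets} {\it i)} we
obtain, for all large $\Lambda$,
\[
\nu'(p_l)=\nu'(\one_{]\Lambda,\infty[}(\omega))
\leq\Lambda^{-1}\sup_t(u_t|H_0u_t).
\]
Hence $\nu'(p_l)=0$.
\end{proof}

An orthogonal projection $q$ on $\ch$ induces a factorization
$\cH=\G(q\ch)\otimes\G((\one-q)\ch)$. As in \cite{DG2}, we set
$\Pi_qA=A_q\otimes\one$, where $A_q$ is the compression of $A\in B(\cH)$ to the
subspace $\G(q\ch)$. The map $\Pi_q$ is positive and unital. Let
\[
\fM_l=B(\G(p_l\ch))\otimes\one,\qquad \fM=\bigcup_l\fM_l .
\]
The algebras $\fM_l$ increase with $l$, and $\Pi_{p_l}$ is the identity on
$\fM_l$. For every $A$ we have $\Pi_{p_l}A\to A$ weakly, since the two operators
have the same matrix elements in $\G(p_l\ch)$. So a density matrix, i.e.\ a
positive operator of trace one, is determined by its expectation values on $\fM$.

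\begin{lemma}\label{normal}
There is a density matrix $\rho$ on $\cH$ with $\eta(A)=\Tr(\rho A)$ for all
$A\in\fM$.
\end{lemma}

\begin{proof}
Call a functional on $B(\cH)$ {\em normal} if it is given by a trace class
operator. Normal functionals form a norm closed space.

If $q$ has finite rank, the state $\eta\circ\Pi_q$ is normal. Indeed
$P=\G(q)\one_{[0,L]}(N)$ has finite rank, and $\Pi_q(\one-P)\leq N/L$ gives
$\eta\circ\Pi_q(\one-P)\leq C/L$. By Cauchy--Schwarz, $\eta\circ\Pi_q$ is the
norm limit as $L\to\infty$ of the normal functionals
$A\mapsto\eta\circ\Pi_q(PAP)$.

Next let $q\leq p$ be projections, and let $P_0=\G(\one-p+q)$ be the projection
onto the vectors with no boson in $(p-q)\ch$. Then
\[
P_0(\Pi_pA-\Pi_qA)P_0=0,\qquad \one-P_0\leq\d\G(p-q).
\]
By Cauchy--Schwarz again,
\[
\|\eta\circ\Pi_p-\eta\circ\Pi_q\|\leq4\eta(\one-P_0)^{1/2}\leq4\nu(p-q)^{1/2}.
\]
Choose finite rank projections $q_k\leq p_k$ tending strongly to $\one$. By Lemma
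\ref{onebody},
\[
\sup_{l\geq k}\|\eta\circ\Pi_{p_l}-\eta\circ\Pi_{q_k}\|
\leq4\big(\Tr\gamma(\one-q_k)\big)^{1/2}\to0,\qquad k\to\infty .
\]
So $\eta\circ\Pi_{p_l}$ converges in norm to a normal state. This state agrees
with $\eta$ on $\fM$.
\end{proof}

\subsection{Approximation of the dynamics}

The next lemma is the reason for choosing the time step $2\pi/m$.

\begin{lemma}\label{approx}
There are unitaries $U_l\in\fM_l$ such that for all $k\in\zz$ and $E'\in\rr$,
\[
\|(U_l^k-U^k)_{|\cH_{E'}}\|\to0,\qquad l\to\infty .
\]
In particular $U_l^k\to U^k$ strongly.
\end{lemma}

\begin{proof}
The real functions $F_l=\G(p_l)V\Omega$ depend only on the fields $\phi(f)$ with
$f\in p_l\ch$ real. They converge to $V$ in $L^2$, hence in $L^4$ by
Thm.~\ref{classical} {\it ii)}. So the bounded functions
$Y_l=\max(-l,\min(l,F_l))$ belong to $\fM_l$, and $Y_l\to V$ in $L^4$. Set
\[
H_l=\d\G\big(\omega p_l+m(\one-p_l)\big)+Y_l,\qquad U_l=\e^{-2\pi\i H_l/m}.
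\]
In the factorization induced by $p_l$, the operator $H_l$ has the form
$\hat H_l\otimes\one+\one\otimes mN$. Since $\e^{-2\pi\i N}=\one$, we get
$U_l\in\fM_l$. For $v\in\cH_{E'}$, Lemma \ref{L4} gives $v\in\cD(H_l)$ and
\[
\|(H-H_l)v\|\leq l^{-1}\|Nv\|+\|V-Y_l\|_4\|v\|_4\leq\epsilon_l\|v\|,
\]
with $\epsilon_l\to0$. As $\cH_{E'}$ is invariant under $\e^{-\i tH}$, Duhamel's
formula yields $\|(\e^{-\i tH_l}-\e^{-\i tH})v\|\leq|t|\epsilon_l\|v\|$.
\end{proof}

\subsection{Proof of Prop.~\ref{vacua}}

Let $A\in\fM$ and $j,k\in\zz$. By Lemma \ref{normal},
\[
\eta(U_l^{-j}AU_l^k)=\Tr(\rho\,U_l^{-j}AU_l^k).
\]
Let $l\to\infty$ and use Lemma \ref{approx}. The left side converges because
$\eta$ is an average over unit vectors of $\cH_E$, and the right side because
$\rho$ is trace class. So the identity holds with $U$ in place of $U_l$. Taking
first $j=k=1$, then $j=0$ and $A=\one$, we obtain from (\ref{eta})
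\[
U\rho U^*=\rho,\qquad (u|U^ku)=\Tr(\rho U^k),\quad k\in\zz .
\]
The eigenspaces of $\rho$ for nonzero eigenvalues are finite dimensional and
invariant under $U$. Hence $\rho=\sum_i\rho_i|\psi_i)(\psi_i|$ with $\psi_i$
orthonormal and $U\psi_i=z_i\psi_i$, and
\[
(u|U^ku)=\sum_i\rho_iz_i^k,\qquad k\in\zz .
\]
So the spectral measure of $U$ in $u$ is $\sum_i\rho_i\delta_{z_i}$. The spectral
measure of $H$ in $u$ is then carried by the countable set
$\bigcup_i\{\lambda\,|\,\e^{-2\pi\i\lambda/m}=z_i\}$. This means that
$u\in\Hpp$. \qed

\appendix

\section{Generalized eigenfunctions and wave packets}\label{app}

This appendix proves Prop.~\ref{packets}. We work on a compact interval
$J\subset\,]m^2,\infty[$ and allow the constants to depend on $J$. The behavior
of the eigenfunctions near the threshold $m^2$ plays no role.

\subsection{Bounds on solutions}

For $z\in\cc$ define the transfer matrix by
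\[
\partial_xT(x,z)=\begin{pmatrix}0&a(x)^{-1}\\ c(x)-z&0\end{pmatrix}T(x,z),
\qquad T(0,z)=\one .
\]
Its columns are $(y_j,ay_j')$, $j=1,2$, where $hy_j=zy_j$. It is entire in $z$
and real for real $z$. Its determinant is $1$, so $\|T^{-1}\|=\|T\|$.

\begin{lemma}\label{transfer}
For $\lambda\in J$, $\zeta\in\cc$, $x\in\rr$ and $k\in\nn$,
\[
\|T(x,\lambda+\zeta)\|\leq C\e^{C|\zeta x|},\qquad
|\partial_\lambda^ky_j(x,\lambda)|\leq C_k\x^k .
\]
\end{lemma}

\begin{proof}
Let $b=a(\lambda-c)$. Uniformly in $\lambda\in J$, $b$ is bounded above and below
by positive constants for large $|x|$, and $b'\in L^1(\rr)$. The function
$\mathcal E=by_j^2+(ay_j')^2$ satisfies $\mathcal E'=b'y_j^2$, so
$|\mathcal E'|\leq C|b'|\mathcal E$ for large $|x|$. By Gronwall's lemma,
$T(x,\lambda)$ is bounded on $\rr\times J$.

The matrix $M=T(x,\lambda)^{-1}T(x,\lambda+\zeta)$ then satisfies
$\|\partial_xM\|\leq C|\zeta|\|M\|$, which gives the first bound. The second
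follows from Cauchy's estimates on the circle $|\zeta|=\x^{-1}$.
\end{proof}

\subsection{The spectral measure}

For $v\in C_0^\infty(\rr)$ set $\cF_jv(z)=\int y_j(x,z)v(x)\d x$ and
$\cF v=(\cF_1v,\cF_2v)$.

\begin{lemma}\label{density}
On $J$, the spectral measure of $h$ in $v$ is absolutely continuous. Its density
lies between $C^{-1}|\cF v(\lambda)|^2$ and $C|\cF v(\lambda)|^2$, with $C$
independent of $v$.
\end{lemma}

\begin{proof}
Let $\operatorname{supp}v\subset[-L,L]$ with $L\geq1$. For $\lambda\in J$ and
$0<\epsilon<1/(2L)$ set
\[
z=\lambda+\i\epsilon,\qquad w=(h-z)^{-1}v,\qquad
\beta=\Im(v|w)=\epsilon\|w\|^2 .
\]
Below, the terms $O(\cdot)$ are uniform in $\lambda$ but may depend on $v$, while
$C$ does not depend on $v$.

Write $(w,aw')=T(x,z)\alpha(x)$ with $\alpha(x)\in\cc^2$. Then
$\alpha'=(y_2v,-y_1v)$. So $\alpha$ equals a constant $\alpha_\pm$ for
$\pm x\geq L$, and $|\alpha_+-\alpha_-|=|\cF v(z)|$. Let
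$A=|\alpha_+|+|\alpha_-|$. By Lemma \ref{transfer},
$|\alpha_\pm|^2\leq C(|w|^2+|w'|^2)$ for $L\leq\pm x\leq1/\epsilon$. We average
over these intervals and use $\|w\|_{H^1}^2\leq C(w|hw)\leq C(\|w\|^2+\|v\|^2)$,
to get
\begin{equation}\label{lower}
|\cF v(z)|^2\leq A^2\leq C\beta+O(\epsilon).
\end{equation}

On $[-L,L]$ we have $y_j=\bar y_j+O(\epsilon)$ and $|\alpha|\leq A+O(1)$. Hence
\[
(v|w)=\int\bar v\,(y_1\alpha_1+y_2\alpha_2)\d x
=\int(\bar\alpha_1'\alpha_2-\bar\alpha_2'\alpha_1)\d x+O(\epsilon)(1+A).
\]
The imaginary part of the last integrand is $(\Im\bar\alpha_1\alpha_2)'$, so
\[
\beta\leq A|\cF v(z)|+O(\epsilon)(1+A).
\]
With the bound on $A$ in (\ref{lower}), this gives
$\beta\leq C|\cF v(z)|^2+O(\epsilon)$. We let $\epsilon\to0$ in the two bounds
for $\beta$ and apply Stone's formula.
\end{proof}

\subsection{Proof of Prop.~\ref{packets}}

We have $h\geq(\inf a)D^2+c(x)$, and the operator on the right has essential
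spectrum $[m^2,\infty[$. By the min-max principle, the spectrum of $h$ below
$m^2$ is discrete. The equation $hy=m^2y$ has a two dimensional space of
solutions. This proves {\it i)}.

Given $I$, choose $J$ containing $I^2=\{\lambda\,|\,\sqrt\lambda\in I\}$ in its
interior. By Lemma \ref{density}, $\cF_j$ extends to a bounded operator
$\ch\to L^2(J)$, the range of $\one_J(h)$ lies in $\hc$, and
\begin{equation}\label{frame}
\|\one_I(\omega)v\|^2\leq C\int_{I^2}|\cF v(\lambda)|^2\d\lambda,\qquad v\in\ch .
\end{equation}
Integration by parts gives $\cF_jhv=\lambda\cF_jv$ on the core $C_0^\infty(\rr)$.
Hence $\cF_jF(h)=F(\lambda)\cF_j$ for bounded Borel functions $F$.

Let $\theta$ be real, smooth and supported in the interior of $J$, and set
$f^j=\cF_j^*\theta$. Then $f^j=\one_J(h)f^j\in\hc\cap\cD(\omega)$, and
\begin{align*}
(\omega^{-1/2}f^j_r)(x)&=\int\e^{-\i r\sqrt\lambda}\lambda^{-1/4}
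\theta(\lambda)y_j(x,\lambda)\d\lambda,\\
(f^j_r|v)&=\int\e^{\i r\sqrt\lambda}\theta(\lambda)\cF_jv(\lambda)\d\lambda .
\end{align*}
Integrating by parts $k$ times in the first formula and using Lemma
\ref{transfer}, we get (\ref{W2}). Plancherel's theorem in the variable
$\sqrt\lambda$, applied to the second, gives
\[
\int_\rr|(f^j_r|v)|^2\d r
=4\pi\int\sqrt\lambda\,\theta(\lambda)^2|\cF_jv(\lambda)|^2\d\lambda .
\]
This implies (\ref{W1}), so $f^j\in\cd$. If $\theta$ is large enough on $I^2$, it
also implies {\it ii)}, by (\ref{frame}).

Finally, let $v$ be orthogonal to $\cd$. By {\it ii)},
$\one_{]m,\infty[}(\omega)v=0$. By {\it i)}, $v$ then lies in the pure point
subspace of $\omega$. This proves {\it iii)}. \qed

\begin{thebibliography}{DDR}

\bibitem[Ch]{Ch} J.~M.~Chaiken: Finite-particle representations and states of the
canonical commutation relations, Ann. Phys. 42 (1967), 23--80.

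\bibitem[DDR]{DDR} G.~F.~Dell'Antonio, S.~Doplicher, D.~Ruelle: A theorem on
canonical commutation and anticommutation relations, Comm. Math. Phys. 2 (1966),
223--230.

\bibitem[DG1]{DG1} J.~Derezi\'nski, C.~G\'erard: Asymptotic completeness in
quantum field theory. Massive Pauli--Fierz Hamiltonians, Rev. Math. Phys. 11
(1999), 383--450.

\bibitem[DG2]{DG2} J.~Derezi\'nski, C.~G\'erard: Spectral and scattering theory
of spatially cut-off $P(\varphi)_2$ Hamiltonians, Comm. Math. Phys. 213 (2000),
39--125.

\bibitem[E]{E} V.~Enss: Asymptotic completeness for quantum mechanical potential
scattering I, Comm. Math. Phys. 61 (1978), 285--291.

\bibitem[G1]{G1} C.~G\'erard: On the scattering theory of massless Nelson models,
Rev. Math. Phys. 14 (2002), 1165--1280.

\bibitem[G2]{G2} C.~G\'erard: Spectral and scattering theory of charged
$P(\varphi)_2$ models, arXiv:0906.5478.

\bibitem[GP1]{GP1} C.~G\'erard, A.~Panati: Spectral and scattering theory for
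space-cutoff $P(\varphi)_2$ models with variable metric, Ann. Henri Poincar\'e 9
(2008), 1575--1629. Theorem numbers refer to arXiv:0806.4377.

\bibitem[GP2]{GP2} C.~G\'erard, A.~Panati: Spectral and scattering theory for
some abstract QFT Hamiltonians, arXiv:0806.4597.

\bibitem[GK]{GK} M.~Griesemer, V.~Ku{\ss}maul: On Rayleigh scattering in the
massless Nelson model, arXiv:2512.21307.

\bibitem[HK]{HK} R.~H{\o}egh-Krohn: On the spectrum of the space cut-off
$:\!P(\varphi)\!:$ Hamiltonian in two space-time dimensions, Comm. Math. Phys. 21
(1971), 256--260.

\bibitem[LP]{LP} P.~Lax, R.~Phillips: {\it Scattering Theory}, Academic Press,
1967.

\bibitem[Ro]{Ro} L.~Rosen: The $(\phi^{2n})_2$ quantum field theory: higher order
estimates, Comm. Pure Appl. Math. 24 (1971), 417--457.

\bibitem[Ru]{Ru} D.~Ruelle: A remark on bound states in potential-scattering
theory, Nuovo Cimento A 61 (1969), 655--662.

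\bibitem[Se]{Se} I.~Segal: Construction of non-linear local quantum processes I,
Ann. of Math. 92 (1970), 462--481.

\bibitem[Si1]{Si1} B.~Simon: {\it The $P(\phi)_2$ Euclidean (Quantum) Field
Theory}, Princeton University Press, 1974.

\bibitem[Si2]{Si2} B.~Simon: Bounded eigenfunctions and absolutely continuous
spectra for one-dimensional Schr\"odinger operators, Proc. Amer. Math. Soc. 124
(1996), 3361--3369.

\bibitem[SHK]{SHK} B.~Simon, R.~H{\o}egh-Krohn: Hypercontractive semigroups and
two dimensional self-coupled Bose fields, J. Funct. Anal. 9 (1972), 121--180.

\end{thebibliography}
\end{document}
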